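\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\gk}{{\mathfrak k}}
\newcommand{\LST}{{\rm LST}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}

\begin{document}

\title{Maximally Non-tame A.E.C. of Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

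\begin{abstract}
We determine when abstract elementary classes of abelian groups must be
tame. We give a class of torsion-free abelian groups, defined by
divisibility by four primes and ordered by purity, with countable
L\"owenheim--Skolem--Tarski number, joint embedding and intersections,
which is $(<\kappa)$-tame exactly when $\kappa$ is $\aleph_1$-strongly
compact. For each infinite $\theta$ we also give a stable class of
torsion-free abelian groups, ordered by purity and with
L\"owenheim--Skolem--Tarski number $\theta$, which is $(<\kappa)$-tame
exactly when $\kappa$ is $\theta^+$-strongly compact. In each cardinal
$\lambda=\lambda^\theta$, tameness of this one class implies tameness of
every a.e.c.\ with the same bound $\theta$. Hence all stable a.e.c.\ of
abelian groups under purity are tame iff there is a proper class of almost
strongly compact cardinals.
\end{abstract}

\maketitle
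\setcounter{section}{-1}

\section{Introduction}

Much of the theory of a.e.c.\ (abstract elementary classes, see
\cite{Ba09}) assumes tameness, isolated by Grossberg and VanDieren
\cite{GrVD06}: a type is determined by its small restrictions. We do not
assume amalgamation, so we spell out the notions.

\begin{definition}\label{z1}
Let $\gk=(K,\le_\gk)$ be an a.e.c.\ and $M\in K$.

\noindent
1) A \emph{triple over $M$} is $(N,e,a)$, where $e:M\to N$ is a
$\le_\gk$-embedding and $a\in N$. A \emph{link} is a finite sequence of
triples in which any two neighbours are joined, in one direction or the
other, by a $\le_\gk$-embedding which commutes with the maps from $M$ and
matches the distinguished elements. An (orbital) \emph{type} is a class of
linked triples, and $\mathscr S(M)$ is the set of types over $M$. For
$M'\le_\gk M$ we get $p\rest M'$ by restricting $e$.

\noindent
2) $\gk$ is \emph{$(<\kappa,\le\lambda)$-tame} when: if $\|M\|\le\lambda$
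and $p,q\in\mathscr S(M)$ agree on every $M'\le_\gk M$ of cardinality
$<\kappa$, then $p=q$. It is \emph{$(<\kappa)$-tame} when this holds for all
$\lambda$, and \emph{tame} when it is $(<\kappa)$-tame for some
$\kappa>\LST(\gk)$.

\noindent
3) For regular $\kappa$, $\gk$ is \emph{$\kappa$-local} when: if
$\langle M_j:j\le\kappa\rangle$ is $\le_\gk$-increasing continuous and
$p,q\in\mathscr S(M_\kappa)$ agree on each $M_j$, $j<\kappa$, then $p=q$.

\noindent
4) $\gk$ is \emph{stable in $\lambda$} when $\|M\|\le\lambda$ implies
$|\mathscr S(M)|\le\lambda$, and \emph{stable} when this holds for
arbitrarily large $\lambda$.

\noindent
5) $\gk$ \emph{admits intersections} when the intersection of any non-empty
family of $\le_\gk$-submodels of a model is a $\le_\gk$-submodel of it.
\end{definition}

For general a.e.c.\ the picture is known. Baldwin and Shelah \cite{BaSh08}
coded locally split extensions of $\bbZ$ into many-sorted structures and
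got a class which is not $(<\aleph_1,\le\aleph_1)$-tame. Shelah
\cite{Sh932} built classes in which locality fails wherever the relevant
complete ultrafilter is missing. Boney \cite{Bo14} derived tameness from
strongly compact cardinals. Boney and Unger \cite{BoUn17}, adapting
\cite{Sh932}, proved that all a.e.c.\ are tame iff there is a proper class
of almost strongly compact cardinals; local versions are in \cite{BoUn17}
and \cite{BoLi21}.

These examples use vocabularies made for the purpose. Boney and Vasey
\cite[p.~413]{BoVa17} asked whether there are natural, well behaved
mathematical structures which are not tame. Abelian groups are an obvious
test case: their first order theories are stable, and the familiar a.e.c.\
among them are tame. Also, Paolini and Shelah \cite{PaSh} obtain stability
theorems for a.e.c.\ of modules from tameness, and use a strongly compact
cardinal to supply it. So we consider:

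\begin{question}\label{z2}
Is every a.e.c.\ of abelian groups tame? Is this so at least when the order
is purity and the class is stable?
\end{question}

The closest earlier work is by Herden, Mazari-Armida and Walton
\cite{HMW26}. They construct a stable a.e.c.\ of torsion-free groups with
$\LST=\aleph_0$ in which types are determined by countable restrictions but
not by finite ones. For regular uncountable $\mu$ below the first
measurable they also construct one with $\LST=2^\mu$ which is not
$(<\mu)$-tame (for restrictions to subsets). Both failures lie below the
L\"owenheim--Skolem--Tarski number, so they do not decide \ref{z2}. We know
of no earlier a.e.c.\ of abelian groups shown to fail tameness at or above
that number.

We answer both parts of \ref{z2}. Let $D_p(G)=\bigcap_np^nG$ and consider,
under purity, the torsion-free abelian groups $G$ such that
\begin{itemize}
\item $D_2(G)\cap D_3(G)\cong\bbZ[1/30]$, and
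\item if $D_7(G)\ne0$, then every member of $D_5(G)$ has a positive
multiple in $D_2(G)+D_3(G)$.
\end{itemize}
In \S2 we show that this class is tame iff there is an $\aleph_1$-strongly
compact cardinal; see Theorem \ref{b6}. In \S3 we get stable classes, for
every L\"owenheim--Skolem--Tarski number, and deduce that each part of
\ref{z2} is equivalent to the existence of a proper class of almost strongly
compact cardinals; see Theorem \ref{c7} and Conclusion \ref{c8}. The set
theory common to both is in \S1. All proofs are in ZFC. Our classes do not
have amalgamation; see \ref{c9}.

Several ingredients are old. Types given by locally split extensions are
from \cite{BaSh08}. Indexing by all partitions of a set, so that equality of
two types yields a complete ultrafilter, is from \cite{Sh932} and
\cite{BoUn17}. Claim \ref{a2} is \L o\'s's argument on slender groups (see
\cite[Ch.~III]{EkMe02}); its connection with strong compactness is in
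\cite{EdAb87} and \cite{BgMg14}. Naming subgroups by divisibility is
classical, and it is combined with homomorphisms on products in
\cite{HMW26}.

\begin{notation}\label{z3}
Throughout, $\theta$ is an infinite cardinal, and ``$\LST(\gk)\le\theta$''
includes $|\tau_\gk|\le\theta$. A cardinal $\kappa>\theta$ is
\emph{$\theta^+$-strongly compact} when for every set $A$ some
$\theta^+$-complete ultrafilter on $[A]^{<\kappa}$ contains all the cones
$\{s:b\in s\}$, $b\in A$. Then every larger cardinal is so too. An
uncountable limit cardinal $\kappa$ is \emph{almost strongly compact} when it
is $\theta^+$-strongly compact for all $\theta<\kappa$.
\end{notation}

\section{Classes whose types detect ultrafilters}

\begin{definition}\label{a1}
1) A \emph{$\theta$-frame} is $(I,\cB,\cF)$, where $\cB$ is a field of
subsets of $I$ closed under unions of $\theta$ sets, and $\cF$ is a proper
filter of $\cB$. It is \emph{solvable} when $\cF$ extends to a
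$\theta^+$-complete ultrafilter of $\cB$.

\noindent
2) A \emph{partition} means a sequence $\langle Y_\xi:\xi<\theta\rangle$ of
pairwise disjoint, possibly empty, members of $\cB$ with union $I$.

\noindent
3) For $R\in\{\bbZ,\bbQ\}$ let $R(\cB)$ be the group of functions $x:I\to R$
whose fibres all belong to $\cB$. For $Y\in\cB$ let $x_Y$ agree with $x$ on
$Y$ and be zero elsewhere. Call $x$ \emph{null} when it vanishes on a member
of $\cF$.
\end{definition}

\begin{claim}\label{a2}
A $\theta$-frame is solvable provided that some proper subgroup $H$ of
$R(\cB)$ satisfies:
\begin{enumerate}
\item[(a)] every null function is in $H$;
\item[(b)] for every $x\in R(\cB)$ and partition
$\langle Y_\xi:\xi<\theta\rangle$ there is a finite $u\subseteq\theta$ such
that $x_{Y_\xi}\in H$ for $\xi\notin u$ and
$x-\sum_{\xi\in u}x_{Y_\xi}\in H$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $J=\{Y\in\cB:x_Y\in H\text{ for all }x\in R(\cB)\}$. It is downward
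closed in $\cB$, it contains the complements of the members of $\cF$, and
$I\notin J$.
\begin{enumerate}
\item[$(*)_1$] $J$ is closed under unions of $\theta$ sets.
\end{enumerate}
[Why? We may assume the sets are disjoint. Together with the complement of
their union $Y$ they form a partition. The restriction of $x_Y$ to each
piece is in $H$, so $x_Y\in H$ by (b).]
\begin{enumerate}
\item[$(*)_2$] The Boolean algebra $\cB/J$ is finite.
\end{enumerate}
[Why? Otherwise there are pairwise disjoint $Y_n\in\cB\setminus J$ for
$n<\omega$. Gluing witnesses, we get one $x\in R(\cB)$ with
$x_{Y_n}\notin H$ for all $n$. This contradicts (b).]

Let $Y^*$ represent an atom of $\cB/J$. Then
$\{Y\in\cB:Y^*\setminus Y\in J\}$ is as required.
\end{proof}

\begin{definition}\label{a3}
An a.e.c.\ $\gk$ is \emph{$\theta$-detecting} when $\LST(\gk)\le\theta$ and
for every $\theta$-frame $(I,\cB,\cF)$ there are $M$,
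$\langle M_i:i\in I\rangle$ and $p_0,p_1\in\mathscr S(M)$ such that:
\begin{enumerate}
\item[(a)] $\|M\|\le|\cB|^\theta$;
\item[(b)] $\bigcap_{i\in I'}M_i\le_\gk M$ for every non-empty
$I'\subseteq I$;
\item[(c)] for each $b\in M$ the set $\{i:b\in M_i\}$ includes a member of
$\cF$;
\item[(d)] $p_0\rest M_i=p_1\rest M_i$ for each $i\in I$;
\item[(e)] if $p_0=p_1$, then the frame is solvable.
\end{enumerate}
\end{definition}

The next claim is the usual ultraproduct argument (\cite{Bo14},
\cite{BoUn17}, \cite{Sh932}), with a bound on the number of sets which the
ultrafilter has to decide.

\begin{claim}\label{a4}
Assume that $\LST(\gk)\le\theta$, that $M\le_\gk N_\ell$, and that $p_\ell$
is the type of $(N_\ell,{\rm id}_M,a_\ell)$ for $\ell=0,1$. Assume also that
$M_i\le_\gk M$ and $p_0\rest M_i=p_1\rest M_i$ for $i\in I$. Let
$Y_b=\{i\in I:b\in M_i\}$ for $b\in M$.

Then there is a field $\cB$ of subsets of $I$, closed under unions of
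$\theta$ sets, such that:
\begin{enumerate}
\item[(a)] $|\cB|\le(\|N_0\|+\|N_1\|+2)^\theta$ and every $Y_b$ is in $\cB$;
\item[(b)] if some $\theta^+$-complete ultrafilter of $\cB$ contains every
$Y_b$, then $p_0=p_1$.
\end{enumerate}
\end{claim}

\begin{proof}
By Shelah's presentation theorem (see \cite[Ch.~4]{Ba09}) there are a
vocabulary $\tau'\supseteq\tau_\gk$ of cardinality $\le\theta$ and a set $T$
of $\bbL_{\theta^+,\omega}(\tau')$-sentences with the following properties.
The members of $K$ are the reducts of the models of $T$; and
$N'\le_\gk N''$ iff $N',N''$ have expansions to models of $T$, the first a
submodel of the second. We may assume $\tau'\subseteq\cH(\theta^+)$.

For each $i$ choose a link over $M_i$ from $(N_0,{\rm id},a_0)$ to
$(N_1,{\rm id},a_1)$. For each $\le_\gk$-embedding occurring in it, including
the maps from $M_i$, choose a pair of expansions witnessing this. Choose also
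expansions of $N_0,N_1$ to models of $T$. For $\chi$ large let
$\cN\prec(\cH(\chi),\in)$ be closed under $\theta$-sequences, have the
cardinality in (a), include $N_0\cup N_1$, and have $I$ and the sequence of
all our choices as members. Note that $\cH(\theta^+)\subseteq\cN$. Let
$\cB=\cP(I)\cap\cN$; clause (a) is clear.

Let $D$ be as in (b). The length of the $i$-th link and the directions of
its maps are constant on a member of $D$, and we restrict ourselves to this
member. We form ultraproducts modulo $D$, using only choice functions which
belong to $\cN$.
\begin{enumerate}
\item[$(*)$] \L o\'s's theorem holds for $\bbL_{\theta^+,\omega}(\tau')$ and
sequences of models belonging to $\cN$.
\end{enumerate}
[Why? By induction on formulas. The relevant subsets of $I$ are in $\cN$.
For conjunctions use the completeness of $D$. For the existential quantifier,
$\cN$ contains a function choosing witnesses.]

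So the ultraproduct of the links is a link over $M^*=\prod_iM_i/D$. Its ends
are the ultrapowers $N^*_\ell$ of $N_\ell$, and the diagonal maps
$d_\ell:N_\ell\to N^*_\ell$ are $\le_\gk$-embeddings. As $Y_b\in D$ for
$b\in M$, there is also a diagonal map $d:M\to M^*$. Its composition with
$M^*\to N^*_\ell$ is $d_\ell\rest M$, so $d$ is a $\le_\gk$-embedding by
coherence. Compose the maps from $M^*$ with $d$, and add $d_0,d_1$ at the two
ends. The resulting link over $M$ shows that $p_0=p_1$.
\end{proof}

\begin{theorem}\label{a5}
Let $\gk$ be $\theta$-detecting.

\noindent
1) For $\kappa>\theta$: $\gk$ is $(<\kappa)$-tame iff $\kappa$ is
$\theta^+$-strongly compact.

\noindent
2) For regular $\kappa$: $\gk$ is $\kappa$-local iff there is a uniform
$\theta^+$-complete ultrafilter on $\kappa$. If there is none and
$\kappa>\theta$, then $\gk$ is not $(<\kappa,\le2^\kappa)$-tame.

\noindent
3) If $\lambda=\lambda^\theta\ge\kappa>\theta$ and $\gk$ is
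$(<\kappa,\le\lambda)$-tame, then every a.e.c.\ $\gk'$ with
$\LST(\gk')\le\theta$ is $(<\kappa,\le\lambda)$-tame.
\end{theorem}

\begin{proof}
First note:
\begin{enumerate}
\item[$\boxplus$] if $\gk$ is $(<\kappa,\le\lambda)$-tame, $(I,\cB,\cF)$ is a
$\theta$-frame, $|\cB|^\theta\le\lambda$, and any $<\kappa$ members of $\cF$
have a common point, then the frame is solvable.
\end{enumerate}
[Why? Take $M,M_i,p_0,p_1$ from \ref{a3}. By (c), each $M'\le_\gk M$ of
cardinality $<\kappa$ is included in some $M_i$, and $M'\le_\gk M_i$ by
coherence. So $p_0=p_1$ by (d) and tameness, and (e) applies.]

1) If $\gk$ is $(<\kappa)$-tame, apply $\boxplus$ to $I=[A]^{<\kappa}$,
$\cB=\cP(I)$ and the filter generated by the cones. Conversely, let
$p_0,p_1\in\mathscr S(M)$ agree on all $\le_\gk$-submodels of cardinality
$<\kappa$. For $s\in I=[M]^{<\kappa}$ choose such a submodel $M_s$ including
$s$. Each $Y_b$ includes a cone, so \ref{a4} gives $p_0=p_1$. This direction
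uses only $\LST(\gk)\le\theta$.

2) The ``if'' direction is \ref{a4} with $I=\kappa$. Assume there is no such
ultrafilter. Then the frame consisting of $\kappa$, $\cP(\kappa)$ and the
co-bounded filter is not solvable, and $\boxplus$ gives the second sentence.
Take $M,M_i$ and $p_0\ne p_1$ from \ref{a3} for this frame. Let
$M'_j=\bigcap_{j\le i<\kappa}M_i$ for non-limit $j<\kappa$, and take unions
at limit $j\le\kappa$. This chain is $\le_\gk$-increasing continuous, and
$M'_\kappa=M$ by (c). For $j<\kappa$ we have $M'_j\le_\gk M_j$, so $p_0,p_1$
agree on $M'_j$.

3) In $\gk'$, let $\|M\|\le\lambda$ and let $p_0,p_1\in\mathscr S(M)$ agree
on all $\le_{\gk'}$-submodels of cardinality $<\kappa$. Realize them in
models of cardinality $\le\lambda$, and choose $I$ and the $M_s$ as in part
(1). The field $\cB$ from \ref{a4} has $|\cB|^\theta\le\lambda$. Any
$<\kappa$ members of the filter generated by the $Y_b$ have a common point.
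By $\boxplus$ and \ref{a4}(b) we get $p_0=p_1$.
\end{proof}

\section{A class defined by four primes}

From now on ``group'' means torsion-free abelian group, and $G\le N$ means
that $G$ is a pure subgroup of $N$.

\begin{notation}\label{b1}
1) We regard a group $N$ as a subgroup of $\bbQ N=\bbQ\otimes N$. Its pure
subgroups are the groups $N\cap W$ for $W$ a subspace of $\bbQ N$. For a
prime $p$ the subgroup $D_p(N)=\bigcap_np^nN$ is pure and $p$-divisible, and
$G\le N$ implies $D_p(G)=G\cap D_p(N)$. The space $\bbQ D_p(N)$ is the
largest divisible subgroup of the localization $N_{(p)}=\bbZ_{(p)}N$.

\noindent
2) Let $\Pi$ be a finite non-empty set of primes. A \emph{$\Pi$-space} is a
$\bbQ$-vector space $W$ with subspaces $W_p$ for $p\in\Pi$. A
\emph{morphism} $f:W\to W'$ is a linear map with $f(W_p)\subseteq W'_p$ for
all $p$. It is an \emph{embedding} when it is injective and
$f^{-1}(W'_p)=W_p$ for all $p$.

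\noindent
3) $V(N)$ is the $\Pi$-space $\bbQ N$ with the subspaces $\bbQ D_p(N)$. By
(1), $V$ takes pure embeddings to embeddings and commutes with unions of pure
chains. It also commutes with direct sums.

\noindent
4) Purity satisfies the coherence and smoothness axioms. So a class of
groups closed under isomorphisms and unions of pure chains is an a.e.c.\
under purity as soon as it has a L\"owenheim--Skolem--Tarski number.
\end{notation}

\begin{claim}\label{b2}
Let $G$ be a group and $V(G)\subseteq W$ an embedding of $\Pi$-spaces. Then
there is a group $G^*$ such that:
\begin{enumerate}
\item[(a)] $G\le G^*$ and $V(G^*)=W$;
\item[(b)] if $G\le N$, then the subgroup $N^*=N+G^*$ of
$\bbQ N\oplus_{\bbQ G}W$ satisfies $N\le N^*$, $G^*\le N^*$ and
$\bbQ D_p(N^*)=\bbQ D_p(N)+W_p$ for $p\in\Pi$.
\end{enumerate}
\end{claim}

\begin{proof}
For $p\in\Pi$ we have $W_p\cap\bbQ G=\bbQ D_p(G)$, so we can write
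\[
W=\bbQ G\oplus U_p\oplus U'_p,\qquad W_p=\bbQ D_p(G)\oplus U_p.
\]
Let $E_p$ be the free $\bbZ_{(p)}$-module on a basis of $U'_p$, and let
$L_p=G_{(p)}\oplus U_p\oplus E_p$. Let $m$ be the product of the primes in
$\Pi$, let $U$ be a complement of $\bbQ G$ in $W$, and let
$L_0=\bbZ[1/m]G\oplus U$. Put $G^*=L_0\cap\bigcap_{p\in\Pi}L_p$.

Localization commutes with finite intersections, and localizing at $p\in\Pi$
turns each of these groups other than $L_p$ into $W$. Hence
$G^*_{(p)}=L_p$, whose largest divisible subgroup is $W_p$. So $V(G^*)=W$.
Also
\[
G^*\cap\bbQ G=\bbZ[1/m]G\cap\bigcap_{p\in\Pi}G_{(p)}=G,
\]
which proves (a).

In (b) we have $N^*\cap\bbQ N=N+(G^*\cap\bbQ G)=N$, and similarly
$N^*\cap W=G^*$. Lastly $N^*_{(p)}=N_{(p)}\oplus U_p\oplus E_p$, whose
largest divisible subgroup is $\bbQ D_p(N)\oplus U_p$.
\end{proof}

\begin{definition}\label{b3}
Let $\Lambda=\bbZ[1/30]$. Let $\gk_*=(K_*,\le)$, where $G\in K_*$ iff:
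\begin{enumerate}
\item[(a)] $C(G):=D_2(G)\cap D_3(G)$ is isomorphic to $\Lambda$;
\item[(b)] if $D_7(G)\ne0$, then
$\bbQ D_5(G)\subseteq\bbQ D_2(G)+\bbQ D_3(G)$.
\end{enumerate}
\end{definition}

\begin{claim}\label{b4}
$\gk_*$ is an a.e.c.\ with $\LST(\gk_*)=\aleph_0$. It admits intersections,
has the joint embedding property and has no maximal models.
\end{claim}

\begin{proof}
If $G\le N$ are in $K_*$, then $C(G)=C(N)$, as both are pure of rank one.
Closure under unions of chains follows. Given a subset of $N\in K_*$, add
$C(N)$ to it; then, $\omega$ times, take the pure closure and add witnesses
for (b) when they exist in $N$. This shows $\LST(\gk_*)=\aleph_0$. If
$G\in K_*$ then $G\oplus\bbZ\in K_*$, so no model is maximal.
\begin{enumerate}
\item[$(*)_1$] $\gk_*$ admits intersections.
\end{enumerate}
[Why? Let $G=\bigcap_tG_t$, where $G_t\le N$ are in $K_*$. Then $G\le N$,
$\bbQ G=\bigcap_t\bbQ G_t$ and $C(N)\subseteq G$. Assume $D_7(G)\ne0$, so
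each $D_7(G_t)$ is non-zero. Each $v\in D_5(G)$ is $v_2+v_3$ with
$v_p\in\bbQ D_p(N)$. The summands are unique modulo $\bbQ C(N)$, so they
belong to every $\bbQ G_t$, hence to $\bbQ G$.]
\begin{enumerate}
\item[$(*)_2$] Every group $G$ satisfying \ref{b3}(a) is pure in a member of
$K_*$.
\end{enumerate}
[Why? Use $\Pi=\{2,3,5\}$ and write $V=V(G)$. Let $U$ be a complement of
$V_5\cap(V_2+V_3)$ in $V_5$, and let $v\mapsto v'$ be an isomorphism of $U$
onto a new space $U'$. Define
\[
W=V\oplus U',\quad W_2=V_2+U',\quad W_3=V_3+\{v'-v:v\in U\},\quad W_5=V_5.
\]
Then $V\subseteq W$ is an embedding and $W_5\subseteq W_2+W_3$. If
$x_2+v'=x_3+v'-v$ with $x_p\in V_p$ and $v\in U$, then $v\in V_2+V_3$, so
$v=0$. Thus $W_2\cap W_3=V_2\cap V_3$. The group $G^*$ from \ref{b2} has
$C(G^*)=C(G)$, so it is in $K_*$.]

For joint embedding let $G_1,G_2\in K_*$, and let $G$ be their pushout over
$C(G_1)\cong\Lambda\cong C(G_2)$. As $\Lambda$ is pure in both, $G$ is
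torsion-free and $G_1,G_2\le G$. For $p=2,3$ the group $\Lambda$ is
$p$-divisible, so $D_p(G)$ is the preimage of $D_p(G/\Lambda)$, and likewise
for $G_1,G_2$. Since $G/\Lambda=G_1/\Lambda\oplus G_2/\Lambda$, we get
$C(G)=\Lambda$. Now use $(*)_2$.
\end{proof}

We shall use the classical fact that countable reduced torsion-free groups
are slender (see \cite[Ch.~III]{EkMe02}), in this form: for every
homomorphism $g:\bbZ^\omega\to\Lambda$ there is $n_*$ such that $g$ kills
every sequence whose first $n_*$ entries are zero.

\begin{claim}\label{b5}
$\gk_*$ is $\aleph_0$-detecting.
\end{claim}

\begin{proof}
Let $(I,\cB,\cF)$ be an $\aleph_0$-frame and $P=\bbZ(\cB)$. Let $N$ be the
subgroup of $\Lambda\times\Lambda^I\times\Lambda^I\times\bbZ[1/7]$ generated
by the first factor, the last factor, and the elements
\[
2^{-n}(0,x,0,0),\qquad 3^{-n}(0,0,x,0),\qquad 5^{-n}(0,x,x,0)
\qquad(x\in P,\ n<\omega).
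\]
Let $a=(0,0,0,1)$. Clearly $\|N\|\le|\cB|^{\aleph_0}$.
\begin{enumerate}
\item[$(*)_1$] An element $(z,x,y,w)$ of $N$ belongs to
\begin{itemize}
\item $D_2(N)$ iff $y=0$ and $w=0$;
\item $D_3(N)$ iff $x=0$ and $w=0$;
\item $D_5(N)$ iff $x=y$ and $w=0$;
\item $D_7(N)$ iff $z=0$ and $x=y=0$.
\end{itemize}
Hence $C(N)$ is the first factor and $N\in K_*$.
\end{enumerate}
[Why? We always have $y\in\bbZ[1/15]^I$, $x\in\bbZ[1/10]^I$ and
$x-y\in\bbZ[1/6]^I$. This, with $D_7(\Lambda)=0$ and $D_p(\bbZ[1/7])=0$ for
$p\ne7$, gives ``only if''. For ``if'', a positive multiple of the element
has $x,y\in P$, and then it is in the relevant $D_p(N)$ by the choice of the
generators. Now use the purity of $D_p(N)$.]

If a function on $I$ is constant on some member of $\cF$, call this constant
its limit; it is unique, as $\cF$ is a proper filter. Define
\begin{align*}
M&=\{(z,x,y,0)\in N:\ x-y\text{ has a limit}\},\\
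M_i&=\{(z,x,y,0)\in M:\ x(i)-y(i)=\lim(x-y)\}\qquad(i\in I).
\end{align*}
These groups, and all intersections of them, are pure in $N$, include $C(N)$
and meet $D_7(N)$ in zero. So they are in $K_*$, and clauses (a), (b), (c) of
\ref{a3} hold. Define an automorphism $\varphi$ of $M$ and automorphisms
$\varphi_i$ of $N$ by
\begin{align*}
\varphi(z,x,y,0)&=(z+\lim(x-y),x,y,0),\\
\varphi_i(z,x,y,w)&=(z+x(i)-y(i),x,y,w).
\end{align*}
Let $p_0$ be the type of $(N,{\rm id}_M,a)$ and $p_1$ the type of
$(N,\varphi,a)$. As $\varphi_i$ fixes $a$ and agrees with $\varphi$ on $M_i$,
clause (d) holds. For clause (e) assume $p_0=p_1$.
\begin{enumerate}
\item[$(*)_2$] If $M\cup\{a\}\subseteq G\le N$ and $G\in K_*$, then $G=N$.
\end{enumerate}
[Why? Here $D_7(G)\ne0$. For $x\in P$ apply \ref{b3}(b) to
$(0,x,x,0)\in D_5(G)$. Its decomposition is unique modulo $\bbQ C(N)$, so
$(0,x,0,0)$ and $(0,0,x,0)$ are in $\bbQ G$. Hence $\bbQ G=\bbQ N$.]
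\begin{enumerate}
\item[$(*)_3$] $\varphi$ extends to an automorphism $\psi$ of $N$.
\end{enumerate}
[Why? To each triple $(N',e,a')$ attach the least pure subgroup of $N'$ which
is in $K_*$ and includes $e(M)\cup\{a'\}$. It exists by \ref{b4}. Each map in
a link restricts to an isomorphism between the attached groups. For our two
triples the attached group is $N$, by $(*)_2$. Compose these isomorphisms and
their inverses along a link.]
\begin{enumerate}
\item[$(*)_4$] There is a homomorphism $h:P\to\Lambda$ with $h(x)=\lim x$
whenever $x$ has a limit.
\end{enumerate}
[Why? For $x\in P$, the element $(0,x,x,0)$ is in $M$ and is fixed by
$\varphi$. Hence
\[
\psi(0,x,0,0)-(0,x,0,0)=(0,0,x,0)-\psi(0,0,x,0).
\]
The left side is in $D_2(N)$ and the right side is in $D_3(N)$, so both have
the form $(h(x),0,0,0)$. Clearly $h$ is additive. If $x$ has a limit, then
$(0,x,0,0)\in M$, and $h(x)=\lim x$ by the definition of $\varphi$.]

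Let $H=\ker h$. It contains the null functions and not the constant function
$1$. Given $x\in P$ and a partition $\langle Y_n:n<\omega\rangle$, apply
slenderness to the map
\[
s\mapsto h\Bigl(\sum_ns(n)x_{Y_n}\Bigr)\qquad(s\in\bbZ^\omega).
\]
We get $n_*$ such that $x_{Y_n}\in H$ for $n\ge n_*$ and
$x-\sum_{n<n_*}x_{Y_n}\in H$. By \ref{a2} the frame is solvable.
\end{proof}

\begin{theorem}\label{b6}
The class $\gk_*$ of torsion-free abelian groups, ordered by purity,
satisfies:
\begin{enumerate}
\item[(a)] it is an a.e.c.\ with $\LST(\gk_*)=\aleph_0$, joint embedding and
no maximal models, and it admits intersections;
\item[(b)] for uncountable $\kappa$, it is $(<\kappa)$-tame iff $\kappa$ is
$\aleph_1$-strongly compact;
\item[(c)] for regular $\kappa$, it is $\kappa$-local iff $\kappa$ carries a
uniform $\aleph_1$-complete ultrafilter;
\item[(d)] if $\kappa$ is regular uncountable and no cardinal $\le\kappa$ is
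measurable, then it is not $(<\kappa,\le2^\kappa)$-tame;
\item[(e)] if $\lambda=\lambda^{\aleph_0}\ge\kappa>\aleph_0$, then it is
$(<\kappa,\le\lambda)$-tame iff every a.e.c.\ with $\LST=\aleph_0$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{b4}, \ref{b5} and \ref{a5}.
\end{proof}

\section{Stable classes}

We first work with vector spaces carrying $\theta$ operators, and then code
them by groups. The coding rests on the following theorem. It goes back to
Corner \cite{Co69} and holds in all infinite cardinals by Franzen and
G\"obel \cite{FrGo87}; see also \cite{GoMa90}.

\begin{fact}\label{c1}
There is a $\bbQ$-vector space $F$ of dimension $\theta$ with subspaces
$F_0,\dots,F_4$ such that every linear map $F\to F$ taking each $F_j$ into
itself is a scalar.
\end{fact}

Fix such an $F$, with a basis $\langle v_\zeta:\zeta<\theta\rangle$, and let
$\Pi$ consist of nine primes. In this section a \emph{module} is a
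$\bbQ$-vector space $X$ with linear operators $t_\zeta:X\to X$ for
$\zeta<\theta$; no relations between them are imposed.

Let $T_X$ be the operator $v_\zeta\otimes x\mapsto v_\zeta\otimes t_\zeta x$
on $F\otimes X$. Let $\Phi(X)$ be the $\Pi$-space $(F\otimes X)^2$ whose nine
subspaces are the two coordinate axes, the diagonal, the graph of $T_X$, and
$(F_j\otimes X)^2$ for $j<5$. For a homomorphism $f$ let $\Phi(f)$ act as
$1\otimes f$ on each coordinate.

\begin{claim}\label{c2}
1) $\Phi$ takes injective homomorphisms to embeddings. It commutes with
direct sums, directed unions and intersections of submodules. For submodules
$X,Y$ of a module, $\Phi(X+Y)=\Phi(X)+\Phi(Y)$, and the same holds for each of
the nine subspaces.

\noindent
2) Every morphism $\Phi(X)\to\Phi(Y)$ is $\Phi(f)$ for a unique homomorphism
$f:X\to Y$. If the morphism is injective, then so is $f$.
\end{claim}

\begin{proof}
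1) Immediate from the definition.

2) A morphism respects the axes and the diagonal, so it acts on both
coordinates by one linear map $g:F\otimes X\to F\otimes Y$. Fix $x\in X$ and
write $g(v\otimes x)=\sum_yg_y(v)\otimes y$, where $y$ ranges over a basis of
$Y$. Each $g_y$ takes each $F_j$ into itself, so it is a scalar. Evaluating at
one $v\ne0$ shows that almost all these scalars vanish. Thus $g=1\otimes f$
for a unique linear $f$. As the graphs are respected, $gT_X=T_Yg$, which says
that $f$ commutes with every $t_\zeta$. The last sentence is clear.
\end{proof}

We rename the $\theta$ operators as $\alpha,\beta_0,\beta_1,\gamma,\pi,\sigma$
and $\varepsilon_\xi$ for $\xi<\theta$. The reader may think of $x$ as a
series with terms $\varepsilon_\xi x$ and sum $\sigma x$.

\begin{definition}\label{c3}
1) A subspace $H$ of a module $X$ is \emph{good in $X$} when:
\begin{enumerate}
\item[(a)] $\pi X\subseteq H$ and $H\cap\gamma X=0$;
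\item[(b)] for each $x\in X$ there is a finite $u\subseteq\theta$ such that
$\varepsilon_\xi x\in H$ for $\xi\notin u$ and
$\sigma x-\sum_{\xi\in u}\varepsilon_\xi x\in H$.
\end{enumerate}

\noindent
2) $\cC$ is the class of modules $X$ such that:
\begin{enumerate}
\item[(i)] if $\alpha X\ne0$, then $\beta_0X\ne0$ or $\beta_1X\ne0$;
\item[(ii)] if $\beta_0X\ne0$ and $\beta_1X\ne0$, then $\pi X$ is good in $X$.
\end{enumerate}

\noindent
3) $\gk_\theta=(K_\theta,\le)$, where $G\in K_\theta$ iff
$V(G)\cong\Phi(X)$ for some $X\in\cC$.

\noindent
4) For a subspace $H$ of a module $X$ let $X[H]$ be the module $X\oplus H'$
extending $X$, where $H'$ is a new copy of $H$, $\pi$ maps $H'$
isomorphically onto $H$, and all other operators vanish on $H'$.
\end{definition}

In \ref{c3}(1)(b) any larger finite $u$ also works. The following are
therefore immediate.
\begin{enumerate}
\item[$\boxdot_1$] The intersection of two good subspaces is good.
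\item[$\boxdot_2$] If $H$ is good in $Y$ and $X$ is a submodule of $Y$, then
$H\cap X$ is good in $X$.
\item[$\boxdot_3$] If $\pi X+H$ is good in $X$, then it equals $\pi(X[H])$ and
is good in $X[H]$.
\end{enumerate}

\begin{claim}\label{c4}
$\gk_\theta$ is an a.e.c.\ with $\LST(\gk_\theta)=\theta$ and no maximal
models.
\end{claim}

\begin{proof}
The class $\cC$ is closed under unions of chains. Indeed, (i) is clear. If
both $\beta_0,\beta_1$ are non-zero on the union $X$ of a chain
$\langle X_j\rangle$, then $\pi X_j$ is good in $X_j$ for all large $j$, and
so $\pi X=\bigcup_j\pi X_j$ is good in $X$. By \ref{c2}(2), $V$ turns a pure
chain in $K_\theta$ into the $\Phi$-image of a chain in $\cC$. As $V$ and
$\Phi$ commute with unions, $K_\theta$ is closed under unions of pure chains.

Let $V(N)=\Phi(Y)$ with $Y\in\cC$, and let $A\subseteq N$. In $\omega$ steps
choose a submodule $X\subseteq Y$ of cardinality $\le|A|+\theta$ such that
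$A\subseteq\Phi(X)$, $\pi X=X\cap\pi Y$, and $\beta_\ell X\ne0$ whenever
$\beta_\ell Y\ne0$. Then $X\in\cC$ by $\boxdot_2$. So $G=N\cap\Phi(X)$ is a
pure subgroup of $N$ including $A$, and it is in $K_\theta$ because
$V(G)=\Phi(X)$. Non-zero members of $K_\theta$ have cardinality $\ge\theta$,
so $\LST(\gk_\theta)=\theta$.

Lastly, $\cC$ is closed under adding a direct summand on which all operators
vanish. By \ref{b2}, no member of $K_\theta$ is maximal.
\end{proof}

\begin{claim}\label{c5}
$\gk_\theta$ is stable in every infinite $\lambda=\lambda^\theta$.
\end{claim}

\begin{proof}
Let $M\in K_\theta$ with $\|M\|\le\lambda$. For each type over $M$ choose a
representative $(N,{\rm id}_M,a)$. Identify $V(N)$ with $\Phi(Y)$, where
$Y\in\cC$. By \ref{c2}(2), $\bbQ M=\Phi(X)$ for a submodule $X$ of $Y$. Add to
$X$ finitely many generators to get a submodule $Z$ such that $a\in\Phi(Z)$,
and $\beta_\ell Z\ne0$ whenever $\beta_\ell Y\ne0$. Thus $Z$ satisfies
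\ref{c3}(2)(i), though perhaps not (ii). Let $G=N\cap\Phi(Z)$, so
$M\le G\le N$, $a\in G$ and $|G/M|\le\theta$.
\begin{enumerate}
\item[$(*)_1$] Up to isomorphism over $M$ there are at most $\lambda$ such
pairs $(G,a)$.
\end{enumerate}
[Why? $G$ is generated over $M$ by a sequence of length $\theta$ beginning
with $a$. The pair is determined once we say, for each of the $\theta$
integer combinations of this sequence, whether it lies in $M$ and, if so,
what its value is. There are at most $\lambda^\theta$ possibilities.]

So it suffices to prove:
\begin{enumerate}
\item[$(*)_2$] if $(G,a)$ is as above and $G\le N_k\in K_\theta$ for $k=1,2$,
then $(N_1,{\rm id}_M,a)$ and $(N_2,{\rm id}_M,a)$ are linked.
\end{enumerate}
If $Z\in\cC$, then $G\in K_\theta$ and $N_1\ge G\le N_2$ is a link. Otherwise
both $\beta_0Z$ and $\beta_1Z$ are non-zero. By \ref{c2}(2) we may write
$V(N_k)=\Phi(Y_k)$ with $Z\subseteq Y_k\in\cC$, compatibly with
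$V(G)=\Phi(Z)$. Then $\pi Y_k$ is good in $Y_k$. By $\boxdot_1$ and
$\boxdot_2$,
\[
H=(Z\cap\pi Y_1)\cap(Z\cap\pi Y_2)
\]
is good in $Z$. By $\boxdot_3$ the modules $Z[H]$, $Y_1[H]$ and $Y_2[H]$ are
in $\cC$.

Apply \ref{b2} to $G$ and $\Phi(Z[H])$, getting $G^*\in K_\theta$, and let
$N^*_k=N_k+G^*$ be as in \ref{b2}(b). Inside $Y_k[H]$ we have
$Y_k+Z[H]=Y_k[H]$ and $Y_k\cap Z[H]=Z$. So \ref{b2}(b) and \ref{c2}(1) give
$V(N^*_k)=\Phi(Y_k[H])$. Hence $N^*_k\in K_\theta$, and
\[
N_1\le N_1^*\ge G^*\le N_2^*\ge N_2
\]
is the required link.
\end{proof}

\begin{claim}\label{c6}
$\gk_\theta$ is $\theta$-detecting.
\end{claim}

\begin{proof}
Let $(I,\cB,\cF)$ be a $\theta$-frame. Let $E$ be the vector space with a
basis consisting of one vector $e_*$ and vectors $e_{x,\bar Y}$, for
$x\in\bbQ(\cB)$ and $\bar Y=\langle Y_\xi:\xi<\theta\rangle$ a partition. Make
$X^-=\bbQ(\cB)\oplus E$ a module by
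\[
\gamma e_*=1,\qquad \sigma e_{x,\bar Y}=x,\qquad
\varepsilon_\xi e_{x,\bar Y}=x_{Y_\xi},
\]
where $1$ is the constant function. All other values of the operators on the
basis of $E$ are zero, and all operators vanish on $\bbQ(\cB)$.

Let $S\subseteq\bbQ(\cB)$ be the space of null functions, and for $i\in I$ let
$H_i=\{x\in\bbQ(\cB):x(i)=0\}$. Put
\[
X=X^-[S],\qquad X_i=X^-[S\cap H_i]\subseteq X.
\]
By \ref{b2}, applied to the zero group, there is $M$ with $V(M)=\Phi(X)$. Let
$M_i=M\cap\Phi(X_i)$.
\begin{enumerate}
\item[$(*)_1$] Clauses (a), (b), (c) of \ref{a3} hold.
\end{enumerate}
[Why? Clause (a) is a count. The operators $\alpha,\beta_0,\beta_1$ vanish on
$X$, so every submodule of $X$ is in $\cC$; now (b) follows from \ref{c2}(1).
An element of $\Phi(X)$ involves finitely many members of the copy of $S$, and
the corresponding functions vanish on a common member of $\cF$. This gives
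(c).]

For $t\in\{\alpha,\beta_0,\beta_1\}$ let $Q_t$ be the one-dimensional module on
which $t$ is the identity and the other operators vanish. By \ref{b2} choose
groups $A,B_0,B_1$ with $V(A)=\Phi(Q_\alpha)$ and
$V(B_\ell)=\Phi(Q_{\beta_\ell})$, and fix $a\in A\setminus\{0\}$. For
$\ell=0,1$ let
\[
N_\ell=M\oplus A\oplus B_\ell\in K_\theta,
\]
and let $p_\ell$ be the type of $(N_\ell,{\rm id}_M,a)$.
\begin{enumerate}
\item[$(*)_2$] $p_0\rest M_i=p_1\rest M_i$.
\end{enumerate}
[Why? The subspace $H_i$ is good in $X_i$. Indeed \ref{c3}(1)(a) is clear, and
for $e_{x,\bar Y}$ we take $u=\{\xi\}$, where $i\in Y_\xi$; the general case
follows by linearity. By \ref{b2} choose $M^*_i\ge M_i$ with
$V(M^*_i)=\Phi(X_i[H_i])$. By $\boxdot_3$ the group
$N^*=M^*_i\oplus A\oplus B_0\oplus B_1$ is in $K_\theta$. So
\[
N_0\ge M_i\oplus A\oplus B_0\le N^*\ge M_i\oplus A\oplus B_1\le N_1
\]
is a link over $M_i$.]
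\begin{enumerate}
\item[$(*)_3$] If $p_0=p_1$, then $X$ embeds into some $Y\in\cC$ with
$\beta_0Y\ne0$ and $\beta_1Y\ne0$.
\end{enumerate}
[Why? By \ref{c2}(2), a link gives modules $Y^0,\dots,Y^n\in\cC$, each
including a copy of $X$, embeddings between neighbours, and matching elements
$a^k\in\Phi(Y^k)$. The linear map acting as $1\otimes\alpha$ on each
coordinate commutes with every $\Phi(f)$ and does not kill $a^0=a$. So it
kills no $a^k$, and $\alpha Y^k\ne0$ for all $k$. Hence
$w_k=\{\ell:\beta_\ell Y^k\ne0\}$ is never empty. Now $w_0=\{0\}$,
$w_n=\{1\}$, and of any two neighbouring sets one includes the other. So some
$w_k$ is $\{0,1\}$.]

For $Y\supseteq X$ as in $(*)_3$, the subspace $\pi Y$ is good in $Y$. Let
$H=\bbQ(\cB)\cap\pi Y$. It includes $S=\pi X$ and does not contain
$1=\gamma e_*$. Applying \ref{c3}(1)(b) to the vectors $e_{x,\bar Y}$ gives
\ref{a2}(b). So the frame is solvable, which is clause (e) of \ref{a3}.
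\end{proof}

\begin{theorem}\label{c7}
For every infinite $\theta$, the class $\gk_\theta$ of torsion-free abelian
groups, ordered by purity, satisfies:
\begin{enumerate}
\item[(a)] it is an a.e.c.\ with $\LST(\gk_\theta)=\theta$ and no maximal
models, stable in every infinite $\lambda=\lambda^\theta$;
\item[(b)] for $\kappa>\theta$, it is $(<\kappa)$-tame iff $\kappa$ is
$\theta^+$-strongly compact;
\item[(c)] for regular $\kappa$, it is $\kappa$-local iff $\kappa$ carries a
uniform $\theta^+$-complete ultrafilter;
\item[(d)] if $\lambda=\lambda^\theta\ge\kappa>\theta$, then it is
$(<\kappa,\le\lambda)$-tame iff every a.e.c.\ with $\LST\le\theta$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{c4}, \ref{c5}, \ref{c6} and \ref{a5}.
\end{proof}

\begin{conclusion}\label{c8}
The following are equivalent:
\begin{enumerate}
\item[(a)] there is a proper class of almost strongly compact cardinals;
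\item[(b)] every a.e.c.\ is tame;
\item[(c)] every a.e.c.\ of abelian groups is tame;
\item[(d)] every stable a.e.c.\ of torsion-free abelian groups, ordered by
purity, is tame.
\end{enumerate}
\end{conclusion}

\begin{proof}
The equivalence of (a) and (b) is due to Boney and Unger \cite{BoUn17}. We need
only (a)$\Rightarrow$(b), which is contained in the proof of \ref{a5}(1).
Trivially (b)$\Rightarrow$(c)$\Rightarrow$(d).

Assume (d). By \ref{c7}, for every $\theta$ there is a least
$\theta^+$-strongly compact cardinal $\kappa_\theta>\theta$. Every uncountable
limit cardinal closed under $\theta\mapsto\kappa_\theta$ is almost strongly
compact, and such cardinals form a proper class.
\end{proof}

\begin{remark}\label{c9}
Neither $\gk_*$ nor $\gk_\theta$ has amalgamation. Take an unsolvable frame,
e.g.\ the cofinite filter in $\cP(\omega)$. In \ref{b5}, an amalgam of the two
embeddings of $M$ into $N$ would give a homomorphism $h$ by the computation in
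$(*)_4$. In \ref{c6}, an amalgam of $N_0$ and $N_1$ over $M$ would give a
module $Y$ as in $(*)_3$.
\end{remark}

\begin{question}\label{c10}
Is there an $\aleph_0$-detecting a.e.c.\ of abelian groups which is both stable
and has the joint embedding property?
\end{question}

\end{document}
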